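\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
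\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Universal deformation rings and hyperfocal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$ with ring of Witt vectors $W$, and let $B$ be a block of a finite group $G$ with defect group $D$ and hyperfocal subgroup $Q$. When $Q$ is cyclic or a Klein four group, we determine the universal deformation ring $R(G,V)$ of every $B$-module $V$ with stable endomorphism ring $k$. It is always a subquotient of $WD$. For every other abelian hyperfocal subgroup, there is a block in which this conclusion fails. For arbitrary blocks, we show that the rank of $R(G,V)$ over $W$ is at most $|D|$, and we express $R(G,V)$ in terms of the hyperfocal subalgebra whenever the source algebra module corresponding to $V$ has dimension prime to $p$.
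\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$, write $W$ for its ring of Witt vectors, and write $F$ for the fraction field of $W$. Let $G$ be a finite group. We call a finitely generated $kG$-module $V$ a \emph{stable brick} if its stable endomorphism ring is $k$. The lifts of a stable brick over complete local commutative Noetherian rings with residue field $k$ are classified by a $W$-algebra $R(G,V)$, its universal deformation ring. Bleher and Chinburg asked in \cite{bc} whether this ring is controlled by a defect group in the following sense. By a subquotient we always mean a quotient of a $W$-subalgebra.

\begin{question}
\label{qu:main}
If $V$ is a stable brick in a block $B$ of $kG$ with defect group $D$, must $R(G,V)$ be a subquotient of $WD$?
\end{question}

Bleher proved in \cite{dihedral} that $R(D,V)\cong W[\mathbb{Z}/2\times\mathbb{Z}/2]$ for every endo-trivial module $V$ of a dihedral $2$-group $D$, and she deduced the same result for the stable bricks in nilpotent blocks with defect group $D$. Bleher, Chinburg and Soto \cite{bcs} extended this to endo-trivial modules of all finite groups. Their theorem, combined with results of Carlson \cite{carlson} and Puig \cite{nilpotent}, gives $R(G,V)\cong W[D^{\ab}]$ for all stable bricks in all nilpotent blocks. The answer to Question \ref{qu:main} is also positive for blocks with cyclic or Klein four defect groups \cite{bc,klein}, and for blocks with dihedral defect groups that are Morita equivalent to principal blocks \cite{3sim,2sim}. In general it is negative, by examples of de Smit and Rainone for $p\ge5$ and of Bleher for all $p$ (see \cite{large}). The problem is therefore to find where the boundary lies.

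We show that a suitable invariant for this purpose is the hyperfocal subgroup $Q$ of $B$. This is a normal subgroup of $D$, defined by the fusion system $\cF$ of $B$, which is trivial exactly when $B$ is nilpotent (see \S\ref{s:hyper}). We put $P=D/Q$. If $P$ acts on a commutative ring $S$, then $S_P$ denotes the quotient of $S$ by the ideal generated by all $g(x)-x$ with $g\in P$ and $x\in S$.

\begin{thm}
\label{thm:main}
Let $B$ be a block of $kG$ whose hyperfocal subgroup $Q$ is cyclic or a Klein four group, and let $V$ be a stable brick in $B$. Then $R(G,V)$ is a subquotient of $WD$. More precisely:
\begin{itemize}
\item[i.] If $Q=1$, then $R(G,V)\cong W[D^{\ab}]$.
\item[ii.] Suppose $Q\ne1$ is cyclic. Let $E=O^p(\Aut_{\cF}(Q))$, and let $S$ be the quotient of $(WQ)^E$ by the ideal generated by $\sum_{q\in Q}q$. Then $R(G,V)$ is isomorphic to one of the group rings
$$W[P^{\ab}],\qquad (W/|Q|W)[P^{\ab}],\qquad S_P[P^{\ab}].$$
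\item[iii.] Suppose $Q$ is a Klein four group. Then $R(G,V)$ is isomorphic to $W[P^{\ab}]$, to $k[P^{\ab}]$, to $k[H^{\ab}]$, or to
\begin{equation}
\label{eq:ring}
W[H^{\ab}][t]\,\big/\,\big(t^2,\ 2t,\ (h-ghg^{-1})t\ \text{ for }h\in H\big),
\end{equation}
where $H$ is a subgroup of index $2$ in $P$ and $g\in P\setminus H$.
\end{itemize}
\end{thm}

Propositions \ref{prop:cyclic} and \ref{prop:klein} say which ring belongs to which module. Part (i) is the known nilpotent case. Parts (ii) and (iii) place no restriction on $P$, so most of the blocks they cover are wild, and the proof does not classify their stable bricks. For $G=S_4$ and $p=2$, the ring $(\ref{eq:ring})$ is $W[t]/(t^2,2t)$, and one recovers the rings found in \cite{s4}.

Among abelian hyperfocal subgroups, the hypothesis of Theorem \ref{thm:main} is best possible.

\begin{thm}
\label{thm:sharp}
Let $Q$ be an abelian $p$-group which is the hyperfocal subgroup of some block. Question \ref{qu:main} has a positive answer for all stable bricks in all blocks with hyperfocal subgroup $Q$ if and only if $Q$ is cyclic or a Klein four group.
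\end{thm}

Hiramae and Kozakai \cite{hk} had earlier found that the hyperfocal subgroup governs $\tau$-tilting finiteness for semidirect products of an abelian $p$-group and an abelian $p'$-group. The negative half of Theorem \ref{thm:sharp} comes from families of modules for such groups, and is close in spirit to their work and to \cite{large}.

Our last theorem applies to every block. Let $i$ be a source idempotent of $B$ over $W$. By a theorem of Puig \cite{hyperfocal}, the source algebra $A=iWGi$ is a crossed product of a subalgebra $\Lambda$, the hyperfocal subalgebra, with $P$.

\begin{thm}
\label{thm:general}
Let $V$ be a stable brick in an arbitrary block $B$ of $kG$.
\begin{itemize}
\item[i.] If $Q\neq1$, then the restriction of $iV$ to $\Lambda$ is the direct sum of a projective module and of the distinct $P$-conjugates of one indecomposable stable brick. There are no non-zero stable homomorphisms between different conjugates.
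\item[ii.] If $p\nmid\dim_k iV$, then $R(G,V)\cong R(\Lambda,iV)_P[P^{\ab}]$. Similarly, if $p\nmid\dim_kV$ and $N=O^p(G)$, then
$$R(G,V)\cong R(N,V)_{G/N}[(G/N)^{\ab}].$$
\item[iii.] The ring $F\otimes_WR(G,V)$ is a product of fields, and its dimension over $F$ is at most $|D|$.
\end{itemize}
\end{thm}

Endo-trivial modules have dimension prime to $p$. Hence the case $N=1$ of part (ii) contains the computation of $R(D,V)$ in \cite{dihedral}, as well as Alperin's lifting theorem \cite{alperin}. Part (iii) shows that the bound on the rank implied by Question \ref{qu:main} survives all counterexamples. It is attained in nilpotent blocks with abelian defect groups. For $\End_{kG}(V)=k$, the qualitative part of (iii) goes back to Dorobisz \cite{dorobisz}.

The proofs start from the observation that $P$ acts on the $\Lambda$-endomorphisms of $iV$, and that for $Q\ne1$ those which factor through a projective module form a free $kP$-module. This gives a Clifford theory for stable bricks, which takes the place of Carlson's characterization \cite{carlson} of endo-trivial modules. When $iV$ remains a stable brick over $\Lambda$, it also shows that only scalars can obstruct the extension of a $P$-invariant lift from $\Lambda$ to $A$. We remove this obstruction by fixing determinants, an idea taken from \cite{alperin,mazur}, together with a transfer argument. To identify $\Lambda$ in Theorem \ref{thm:main}(ii) and (iii) we use two recent preprints of Hu, Zhang and Zhou \cite{hzz1,hzz2}, the second of which relies on the classification of finite simple groups. The statements we need are Theorems \ref{thm:hzzodd} and \ref{thm:hzzklein} below. Theorem \ref{thm:general} does not depend on them.

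We do not settle Question \ref{qu:main} for non-abelian $Q$, where both answers occur \cite{3sim,large}. Nor do we claim that it fails in every individual block whose hyperfocal subgroup is abelian but neither cyclic nor a Klein four group.

Section \ref{s:prelim} contains background on deformations. In \S\ref{s:crossed} we study stable bricks for crossed products with $p$-groups, and in \S\ref{s:hyper} we show that this theory applies to source algebras. The cyclic and Klein four cases are treated in \S\ref{s:cyclic} and \S\ref{s:klein}. The three theorems are proved in \S\ref{s:proofs}.

\section{Preliminaries}
\label{s:prelim}

Let $\mathcal{C}$ be the category of complete local commutative Noetherian $W$-algebras with residue field $k$. An order is a $W$-algebra $\Lambda$ which is free of finite rank over $W$, and we write $\bar\Lambda=k\otimes_W\Lambda$. All our orders are symmetric, and all modules over them are finitely generated. A homomorphism is called \emph{projective} if it factors through a projective module. We denote by $\sHom_\Lambda$ and $\sEnd_\Lambda$ the morphism spaces of the stable category of $\bar\Lambda$-modules. A stable brick for $\Lambda$ is a $\bar\Lambda$-module $X$ with $\sEnd_\Lambda(X)\cong k$.

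A lift of a $\bar\Lambda$-module $X$ over $T\in\mathcal{C}$ is a $T\otimes_W\Lambda$-module $U$, free over $T$, with an isomorphism $k\otimes_TU\cong X$. Homomorphisms of lifts are understood to be $T$-linear. The isomorphism classes of lifts, with these identifications respected, form the set $\Def_\Lambda(X,T)$ of deformations. If the functor $\Def_\Lambda(X,-)$ is representable, then $R(\Lambda,X)$ denotes the ring representing it.

The next lemma is essentially contained in \cite[\S2]{bc}.

\begin{lemma}
\label{lem:lift}
Let $U$ and $U'$ be lifts over $T$ of $\bar\Lambda$-modules $X$ and $X'$.
\begin{itemize}
\item[i.] Every projective homomorphism $X\to X'$ lifts to a homomorphism $U\to U'$.
\item[ii.] If every homomorphism $X\to X'$ lifts, then $\Hom_\Lambda(U,U')$ is free over $T$, and $\Hom_\Lambda(U,U'\otimes_TM)=\Hom_\Lambda(U,U')\otimes_TM$ for every $T$-module $M$.
\item[iii.] If $\dim_k\sEnd_\Lambda(X)\le1$, then $R(\Lambda,X)$ exists, and two lifts of $X$ which are isomorphic as modules define the same deformation.
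\item[iv.] Suppose $X=X'$ is a stable brick and $T$ is a discrete valuation ring. Then $\Hom_\Lambda(U,U')$ has rank $\dim_k\End_\Lambda(X)$ if $U\cong U'$, and its rank is one less otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{b_j\}$ and $\{b_j^*\}$ be dual bases of $\Lambda$. By Higman's criterion, the projective homomorphisms are the maps $\sum_jb_jfb_j^*$ with $f$ a $k$-linear map. Lifting $f$ to a $T$-linear map proves (i).

The module $\Hom_\Lambda(U,U')$ is the kernel of the map $f\mapsto(b_jf-fb_j)_j$ between free $T$-modules. In the situation of (ii), lifts of a basis of $\Hom_\Lambda(X,X')$ span a direct summand of the source on which this map vanishes. On a complement, the map is injective modulo the maximal ideal, hence split injective. This proves (ii).

In (iii), every endomorphism of $X$ is the sum of a scalar and a projective endomorphism, so it lifts to $U$. This gives the second assertion. By (ii), automorphisms of lifts can then be lifted along surjections in $\mathcal{C}$, and Schlessinger's criterion gives representability as in \cite[Prop. 2.1]{bc}.

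In (iv), $k\otimes_T\Hom_\Lambda(U,U')$ is a subspace of $\End_\Lambda(X)$ containing the hyperplane of projective endomorphisms. It is the whole space if and only if $U\cong U'$.
\end{proof}

\begin{rem}
\label{rem:invariance}
The ring $R(\Lambda,X)$ of a stable brick is unchanged by adding a projective summand to $X$. It is also invariant under stable equivalences of Morita type, which include Morita equivalences and the syzygy operator $\Omega$ (see \cite[\S2]{bc} and \cite[Lemma 2.2.2]{3sim}). Indeed, idempotent endomorphisms lift by Lemma \ref{lem:lift}, projective modules lift uniquely, and the two bimodules of a stable equivalence of Morita type send lifts to lifts and are mutually inverse up to projective summands.

Let $\cO$ be the valuation ring of a finite extension of $F$. Then $\cO\otimes_WR(\Lambda,X)$ classifies the deformations of $X$ over $\cO$-algebras. It is therefore invariant under stable equivalences of Morita type defined over $\cO$.
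\end{rem}

\section{Crossed products with $p$-groups}
\label{s:crossed}

In this section, $P$ is any finite $p$-group and $A$ is a \emph{symmetric crossed product} of $\Lambda$ with $P$. By this we mean an order $A=\bigoplus_{g\in P}A_g$, graded by $P$, such that $A_1=\Lambda$, every $A_g$ contains a unit, and $A$ has a symmetrizing form $s$ which vanishes on $A_g$ for all $g\ne1$.

\begin{rem}
\label{rem:crossed}
For $H\le P$, the order $A_H=\bigoplus_{h\in H}A_h$ is a symmetric crossed product of $\Lambda$ with $H$. If $H$ is normal, then $A$ is a symmetric crossed product of $A_H$ with $P/H$. The conjugate of a $\Lambda$-module $X$ by $g\in P$ is ${}^gX=A_g\otimes_\Lambda X$.

Let $V$ be an $\bar A$-module. Put $\cE=\End_\Lambda(V)$, and let $\cI\subseteq\cE$ be the ideal of projective $\bar\Lambda$-endomorphisms. Conjugation by homogeneous units defines an action of $P$ on $\cE$, and Higman's criterion gives
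\begin{equation}
\label{eq:higman}
\sEnd_{A_H}(V)=\cE^H/\Tr_1^H(\cI)\qquad\text{for }H\le P.
\end{equation}
We will use the standard fact that a $kP$-module $M$ with $M^P=\Tr_1^P(M)$ is free.
\end{rem}

\begin{prop}
\label{prop:clifford}
Let $V$ be a stable brick for $A$ which is not projective over $\bar\Lambda$. Then $\cI$ is a free $kP$-module, and $\cE/\cI$ is a product of copies of $k$ which are permuted transitively by $P$. Thus the non-projective indecomposable $\Lambda$-summands of $V$ are stable bricks which form one $P$-orbit, each occurring once, and there are no non-zero stable homomorphisms between different ones.
\end{prop}

\begin{proof}
The space $\cE^P/\Tr_1^P(\cI)$ is spanned by the identity, which is not in $\cI$. Hence its subspace $\cI^P/\Tr_1^P(\cI)$ is zero, and $\cI$ is free. It follows that $\cE^P$ maps onto $(\cE/\cI)^P$, so that $(\cE/\cI)^P=k$.

The radical of $\cE/\cI$ therefore has no non-zero $P$-fixed element, so it vanishes. Moreover, $P$ is transitive on the simple factors of $\cE/\cI$. Let $M_n(k)$ be one of them and let $H$ be its stabilizer, so that $M_n(k)^H=k$. Since $\HH^2(H,k^*)=0$, the action of $H$ comes from a $kH$-module structure on $k^n$. Every non-zero $kH$-module has an endomorphism of rank one. Hence $n=1$.
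\end{proof}

\begin{prop}
\label{prop:notproj}
If $\bar\Lambda$ has no simple projective module, then no stable brick for $A$ is projective over $\bar\Lambda$.
\end{prop}

\begin{proof}
Suppose $V$ is a counterexample. A chief series of $P$ has consecutive terms $H_0<H$ such that $V$ is projective over $\bar A_{H_0}$ but not over $\bar A_H$. By Proposition \ref{prop:clifford}, some $A_H$-summand of $V$ is a stable brick. By Clifford's theorem, $\bar A_{H_0}$ has no simple projective module. We may therefore assume that $|P|=p$.

Now $\cE=\cI$, and $\cE^P/\Tr_1^P(\cE)$ is one-dimensional. Thus the $kP$-module $\cE$ has exactly one non-free indecomposable summand, which implies $p\nmid\dim_k\cE$. Write $V\cong\bigoplus_j(\bar\Lambda\varepsilon_j)^{a_j}$ over $\bar\Lambda$, where the $\varepsilon_j$ represent the conjugacy classes of primitive idempotents, and let $(c_{jl})$ be the Cartan matrix. Then $\dim_k\cE=\sum_{j,l}a_ja_lc_{jl}$. The group $P$ permutes the indices and preserves the terms of this sum. Hence there is a $P$-fixed index $j$ with $p\nmid a_j$.

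The trace function of the simple top of $\bar\Lambda\varepsilon_j$ has the form $\lambda\mapsto s(z\lambda)$ for a unique central element $z$ of $\bar\Lambda$. This element is fixed by $P$, so it is central in $\bar A$. It lies in the socle of $\bar\Lambda$, which is contained in the radical by hypothesis. Hence $z$ acts on $V$ as a nilpotent $A$-endomorphism, and this endomorphism lies in $\Tr_1^P(\cE)$ by $(\ref{eq:higman})$.

Let $\mu:\cE\to k$ be the Hattori--Stallings trace of the projective $\bar\Lambda$-module $V$, followed by $s$. This linear form is $P$-invariant, so it vanishes on $\Tr_1^P(\cE)$. But $\mu(z)=\sum_la_l\,s(z\varepsilon_l)=a_j\ne0$, a contradiction.
\end{proof}

We now turn to deformations. A lift of an $\bar A$-module $V$ over a ring $T$ with maximal ideal $\fm$ can be twisted by any character $\chi:P\to1+\fm$, by multiplying the action of $A_g$ by $\chi(g)$. These characters are classified by the ring $W[P^{\ab}]$. If $\dim_k\sEnd_\Lambda(V)\le1$, then by Lemma \ref{lem:lift}(iii) conjugation of modules defines an action of $P$ on $\Def_\Lambda(V,-)$, and hence on $R(\Lambda,V)$. The subfunctor of fixed points is represented by $R(\Lambda,V)_P$.

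\begin{prop}
\label{prop:reduction}
Let $V$ be a stable brick for $A$, and assume one of the following.
\begin{itemize}
\item[a.] The dimension of $V$ is prime to $p$. Moreover, some finite $p$-group $D$ of homogeneous units of $A$ maps onto $P$, with kernel $Q$ say, and the natural map $Q\to Q/[Q,D]$ extends to a homomorphism $r:D\to Q/[Q,D]$.
\item[b.] The module $V$ is a stable brick for $\Lambda$, and $R(\Lambda,V)\cong k$.
\end{itemize}
Then $\dim_k\sEnd_\Lambda(V)\le1$ and $R(A,V)\cong R(\Lambda,V)_P[P^{\ab}]$. The universal lift is obtained by twisting a lift over $R(\Lambda,V)_P$ by the tautological character of $P$.
\end{prop}

\begin{proof}
We first show that $\cE=k+\cI$ and that $\cE/k$ is a free $kP$-module. In case (b) this follows from Proposition \ref{prop:clifford}. In case (a), the $k$-linear trace is a $P$-invariant form on $\cE$ which does not vanish at $1$. If $V$ is not projective over $\bar\Lambda$, let $H$ be the stabilizer of a factor of $\cE/\cI$. Since $\cI$ is free, we have $1\in\Tr_H^P(\cE^H)$. This forces $H=P$, and the claim follows. If $V$ is projective over $\bar\Lambda$, then $P\ne1$ and $\cI=\cE=k\oplus\cE_0$, where $\cE_0$ is the kernel of the trace. By $(\ref{eq:higman})$ we get $\cE_0^P=\Tr_1^P(\cE_0)$, so $\cE_0$ is free.

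Let $T\in\mathcal{C}$ be Artinian with maximal ideal $\fm$, and put $\cZ=1+\fm$. It suffices to show that the restriction map
\begin{equation}
\label{eq:res}
\Def_A(V,T)\longrightarrow\Def_\Lambda(V,T)^P
\end{equation}
has a section which is natural in $T$, and that $\Hom(P,\cZ)$ acts simply transitively on each fiber.

Let $U$ represent an element of the target of $(\ref{eq:res})$. By Lemma \ref{lem:lift}, $\cE_U=\End_\Lambda(U)$ is free over $T$ with reduction $\cE$. Consider the pairs $(a,\varphi)$ in which $a$ is a homogeneous unit of $A$ and $\varphi$ is a $T$-linear automorphism of $U$ that lifts the action of $a$ on $V$ and satisfies $\varphi\lambda=(a\lambda a^{-1})\varphi$ for all $\lambda\in\Lambda$. Every $a$ occurs in such a pair, because the class of $U$ is fixed by $P$ and all $\Lambda$-automorphisms of $V$ lift to $U$. Dividing the group of pairs by the normal subgroup $\{(\lambda,\lambda)\mid\lambda\in\Lambda^*\}$, we obtain an extension
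$$1\to\cK\to\cG\to P\to1,\qquad\cK=1+\fm\cE_U.$$
A splitting is the same as an $A$-module structure on $U$ which extends the action of $\Lambda$ and lifts $V$. So the fiber of $(\ref{eq:res})$ over $U$ is the set of $\cK$-conjugacy classes of splittings.

The subgroup $\cZ$ is central in $\cG$, and $\cK/\cZ$ has a finite filtration whose quotients are the free $kP$-modules $(\fm^j/\fm^{j+1})\otimes_k(\cE/k)$. Hence $\cG/\cZ\to P$ has exactly one conjugacy class of splittings. It follows that $\Hom(P,\cZ)$ is transitive on the fiber, provided the fiber is not empty.

Suppose a splitting $\sigma$ is conjugate to its twist by $\chi$. Then there is $f\in\cK$ with $\sigma(g)f\sigma(g)^{-1}=\chi(g)f$ for all $g\in P$. Let $P$ act on $\cE_U$ through $\sigma$. The $TP$-module $\cE_U/T$ is free, since it is free over $T$ and its reduction is free over $kP$. Hence there is a $TP$-linear retraction $\cE_U\to T$. It sends $f$ to a unit, and therefore $\chi=1$.

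It remains to construct the section. In case (b), the target of $(\ref{eq:res})$ is empty unless $T$ is a $k$-algebra, and then we take $T\otimes_kV$. In case (a), each element of $\cG$ is represented by a pair $(u,\varphi)$ with $u\in D$, which is unique up to the pairs $(q,q)$ with $q\in Q$. Since $u$ is unipotent on $V$, we have $\det\varphi\in\cZ$. The determinant of the action of $Q$ on $U$ is $D$-invariant, so it defines a character $\eta:Q/[Q,D]\to\cZ$. Thus
$$\delta(u,\varphi)=\det(\varphi)\,\eta(r(u))^{-1}$$
is a well-defined homomorphism $\cG\to\cZ$. On $\cZ$ it is the $(\dim_kV)$-th power map, which is bijective. Hence $\mathrm{Ker}(\delta)\cong\cG/\cZ$ contains exactly one conjugacy class of splittings. This class depends naturally on $T$ and $U$, and it provides the section.
\end{proof}

\section{Hyperfocal subgroups and hyperfocal subalgebras}
\label{s:hyper}

\begin{rem}
\label{rem:source}
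We refer to \cite{linckelmann,thevenaz} for source algebras and to \cite{ako} for fusion systems. Let $B$ be a block of $kG$ with defect group $D$, let $i\in(WG)^D$ be a source idempotent of the corresponding block of $WG$, and let $A=iWGi$. We identify $D$ with $Di\subseteq A^*$. Multiplication by $i$ is a Morita equivalence, so $R(G,V)\cong R(A,iV)$ for every stable brick $V$ in $B$. The algebra $\bar A^D$ is local, and its Brauer quotient is $kZ(D)$. The left $WD$-module $A$ is free of rank prime to $p$.

The interior $D$-algebra $A$ determines the saturated fusion system $\cF$ of $B$ on $D$. The hyperfocal subgroup $Q$ is generated by the groups $[D_1,\alpha]$, where $D_1\le D$ and $\alpha\in\Aut_\cF(D_1)$ has order prime to $p$. Put $P=D/Q$. By \cite[Thm. 1.8]{hyperfocal}, $A$ has a $D$-stable subalgebra $\Lambda$ containing $Q$ such that $A=\bigoplus_{uQ\in P}\Lambda u$. It is called a hyperfocal subalgebra.
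\end{rem}

The first part of the following lemma belongs to the circle of ideas around Tate's transfer theorem; compare \cite{dgps}.

\begin{lemma}
\label{lem:fusion}
Let $\cF$ be any saturated fusion system on $D$, with hyperfocal subgroup $Q$.
\begin{itemize}
\item[i.] The natural map $Q\to Q/[Q,D]$ extends to a homomorphism $D\to Q/[Q,D]$.
\item[ii.] If $Q$ is abelian, then $E=O^p(\Aut_\cF(Q))$ is a $p'$-group and $Q=[Q,E]$.
\item[iii.] If $Q$ is cyclic or a Klein four group, then $Q$ has a complement in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
By Alperin's fusion theorem, every morphism of $\cF$ agrees modulo $Q$ with conjugation by an element of $D$. In particular, $Q$ is strongly closed. Since $[D_1,\alpha]=[D_1,\alpha,\alpha]$ for a $p'$-automorphism $\alpha$, the group $Q$ is generated by the elements $q^{-1}\alpha(q)$ with $\alpha\in\Aut_\cF(D_1)$ of order prime to $p$ and $q\in Q\cap D_1$.

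(i) By \cite[Prop. 5.5]{blo}, there is a finite $D$-$D$-biset $\mathfrak{X}$ with the following properties. Its orbits have the form $D\times_{(D_1,\varphi)}D$ with $\varphi\in\Hom_\cF(D_1,D)$; its restrictions on the left along any such $\varphi$ and along the inclusion of $D_1$ are isomorphic $D_1$-$D$-bisets; and $m=|\mathfrak{X}|/|D|$ is prime to $p$. We may choose the morphisms describing the orbits to be the identity modulo $Q$. Then there is a map of bisets $\mathfrak{X}\to D/Q$. Choose representatives $x_1,\ldots,x_m$ of $\mathfrak{X}/D$ which map to $1$. For $u\in D$, write $ux_j=x_{u(j)}c_j(u)$, so that $c_j(u)\in uQ$. Since $Q/[Q,D]$ is central in $D/[Q,D]$, the formula
$$\tau(u)=\prod_{j=1}^m\big(c_j(u)u^{-1}\big)$$
defines a homomorphism $\tau:D\to Q/[Q,D]$.

For $q\in Q$ we have $\tau(q)=\tau_0(q)q^{-m}$, where $\tau_0(q)=\prod_jc_j(q)$ defines a homomorphism $Q\to Q/[Q,D]$. A cycle of length $l$ of $q$ on $\mathfrak{X}/D$, passing through $xD$, contributes to $\tau_0(q)$ the class of the element $c$ with $q^lx=xc$. So $\tau_0(q)$ depends only on the isomorphism type of the right $D$-set $\mathfrak{X}$ with its automorphism $q$. Therefore $\tau_0(\varphi(q))=\tau_0(q)$ for all morphisms $\varphi$ of $\cF$ defined at $q$. By the first paragraph, $\tau_0$ is trivial. A suitable power of $\tau$ is then the required extension.

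(ii) An abelian strongly closed subgroup is normal in $\cF$ \cite[Cor. I.4.7]{ako}. Hence a $p'$-automorphism of $D_1$ in $\cF$ extends to one of $D_1Q$, and the first paragraph gives $Q=[Q,E]$. The group $E$ lies in the automorphism group of $Q$ in the saturated fusion system $O^p(\cF)$ on $Q$ \cite[Thm. I.7.4]{ako}. This automorphism group is a $p'$-group because $Q$ is abelian.

(iii) We may assume $Q\ne1$. Choose $1\ne\varphi\in E$, so that $C_Q(\varphi)=1$. Let $C=D$ if $Q$ is cyclic, in which case $\Aut(Q)$ is abelian, and let $C=C_D(Q)$ otherwise. By the extension axiom, $\varphi$ extends to an element of $\Aut_\cF(C)$, which we may take to have order prime to $p$. Since $[C,\varphi]\le Q$, the group $C_C(\varphi)$ is a complement to $Q$ in $C$. If $C\ne D$, then $Q\cong\mathbb{F}_2[D/C]$ as a module for $D/Q$. By Shapiro's lemma, the restriction $\HH^2(D/Q,Q)\to\HH^2(C/Q,Q)$ is injective, so $D$ also splits over $Q$.
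\end{proof}

\begin{lemma}
\label{lem:source}
With the notation of Remark \ref{rem:source}, the following hold.
\begin{itemize}
\item[i.] The order $A$ is a symmetric crossed product of $\Lambda$ with $P$.
\item[ii.] If $Q\neq1$, then $\bar\Lambda$ has no simple projective module.
\item[iii.] Suppose $Q\ne1$, and suppose there is a stable equivalence of Morita type between $\bar\Lambda$ and $k[Q\rtimes E]$, where $E$ is cyclic and acts freely on $Q\setminus\{1\}$. If $X$ corresponds to a module of dimension prime to $p$, then $p\nmid\dim_kX$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s_0$ be the symmetrizing form on $A$ given by the coefficient of $1\in G$. Let $s$ agree with $s_0$ on $\Lambda$ and vanish on the other homogeneous components. Then $s(ab)=s(ba)$, so $s(a)=s_0(za)$ for some $z$ in the local ring $Z(A)$. We must show that $z$ is a unit.

For $1\ne u\in D$, the number $|G|\,s_0(u)$ is the trace of $u$ on the projective $WD$-module $iWG$, which is zero. Hence $s$ and $s_0$ agree on $D$. Modulo $p$, both forms vanish on relative traces from proper subgroups of $D$. These traces and $Z(D)$ span $\bar A^D$, so $s_0((z-1)\bar A^D)=0$. On the other hand, $s_0$ does not vanish on $\bar A^D$, because it induces a symmetrizing form on $\Br_D(i)kC_G(D)\Br_D(i)\ne0$. Thus $z-1$ is not a unit, and so $z$ is a unit.

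(ii) Since $\bar A^D$ is local, $D$ permutes the blocks of $\bar\Lambda$ transitively. Since $\Br_D(i)\ne0$, there is only one block. If $X$ were simple and projective, we would have $\bar\Lambda=\End_k(X)$ with $X$ free over $kQ$. Then $\Br_Q(i)=0$, contradicting $\Br_D(i)\ne0$.

(iii) Projective $\bar\Lambda$-modules are free over $kQ$. Hence the dimension modulo $p$ is a homomorphism on the Grothendieck group of $\bar\Lambda$ modulo projectives. It is non-zero: the sum of the products $\dim_kL\cdot\dim_kP_L$, over the simple $\bar A$-modules $L$ with projective covers $P_L$, equals $\dim_k\bar A$ and is not divisible by $p|D|$, so some $L$ has dimension prime to $p$. The stable equivalence identifies this Grothendieck group with that of $k[Q\rtimes E]$ modulo projectives. For the latter algebra, the composition factors of the projective cover of a simple module are that module together with $(|Q|-1)/|E|$ copies of every simple module. So all simple modules have the same class, and the class of any module is its dimension times this generator. This proves (iii).
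\end{proof}

\section{Cyclic hyperfocal subgroups}
\label{s:cyclic}

We keep the notation of Remark \ref{rem:source} and assume that $Q\ne1$ is cyclic. By Lemma \ref{lem:fusion}(ii), $p$ is odd and the order $e$ of $E$ is a divisor of $p-1$ greater than $1$. Let $S$ be as in Theorem \ref{thm:main}(ii).

\begin{thm}
\label{thm:hzzodd}
{\rm \cite[Thm. 1.1]{hzz2}}
Let $p$ be odd. There exist a finite group $G_1$ containing $D$, a normal subgroup $N$ with $G_1=ND$ and $N\cap D=Q$, a common block idempotent $c$ of $WN$ and $WG_1$ with defect groups $Q$ and $D$, respectively, and a source idempotent $\ell\in(WNc)^D$ of $WG_1c$, such that there is an isomorphism of interior $D$-algebras $A\cong\ell WG_1\ell$ which maps $\Lambda$ onto $\ell WN\ell$.
\end{thm}

\begin{rem}
\label{rem:cyclic}
The idempotent $\ell$ is fixed by $D$ and annihilates no simple $kG_1c$-module. Hence it annihilates no simple $kNc$-module, and it gives a Morita equivalence between $WNc$ and $\Lambda$ which commutes with conjugation by $D$.

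Let $(Q,f_1)$ be the Brauer pair of $G_1$ determined by $\ell$. Since $C_{G_1}(Q)/C_N(Q)$ is a $p$-group, $f_1$ is the sum of a $C_{G_1}(Q)$-orbit of blocks of $kC_N(Q)$. Since $\Br_D(f_1)\ne0$, one of these blocks, say $f$, is fixed by $D$. Then $(Q,f)$ is a maximal $c$-Brauer pair of $N$, and $N_{G_1}(Q,f_1)=C_{G_1}(Q)N_N(Q,f)D$. It follows that the inertial quotient of $WNc$ is $E$.

By the theory of cyclic blocks \cite[Chap. 11]{linckelmann}, there is thus a stable equivalence of Morita type between $\Lambda$ and $W[Q\rtimes E]$. By the main theorem of \cite{bc}, an indecomposable stable brick $X$ for $\Lambda$ corresponds to a uniserial module of length $l$ or $|Q|-l$, where $1\le l\le e$ and $l<|Q|/2$, and
\begin{equation}
\label{eq:bc}
R(\Lambda,X)\cong
\begin{cases}
W&\text{if }l=1,\\
W/|Q|W&\text{if }1<l<e,\\
S&\text{if }l=e.
\end{cases}
\end{equation}
We call $l$ the level of $X$. The number $l-1$ is the distance from $X$ to the boundary of the stable Auslander--Reiten quiver, and the modules of a given level form a single $\Omega$-orbit of length $2e$.
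\end{rem}

\begin{prop}
\label{prop:cyclic}
Let $V$ be a stable brick for $A$. Over $\Lambda$, it is the direct sum of a projective module and an indecomposable stable brick $X$. If $X$ has level $l$, then $R(A,V)$ is isomorphic to $W[P^{\ab}]$ for $l=1$, to $(W/|Q|W)[P^{\ab}]$ for $1<l<e$, and to $S_P[P^{\ab}]$ for $l=e$.
\end{prop}

\begin{proof}
The action of $P$ on the modules of level $l$ commutes with $\Omega$. It therefore factors through a cyclic group of order $2e$, and so it is trivial. The first assertion now follows from Lemma \ref{lem:source} and Propositions \ref{prop:clifford} and \ref{prop:notproj}. Since $l<p$, Lemma \ref{lem:source}(iii) shows that $p\nmid\dim_kV$. By Lemma \ref{lem:fusion}(i) and Proposition \ref{prop:reduction},
$$R(A,V)\cong R(\Lambda,X)_P[P^{\ab}].$$
In the first two cases of $(\ref{eq:bc})$, $P$ must act trivially. It remains to show, for $l=e$, that the action of $P$ on $R(\Lambda,X)\cong S$ is induced by its action on $Q$.

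Regard $X$ as a $kNc$-module. Let $v\in D$ act on $Q$ by $u\mapsto u^n$. Let $\cO=W[\zeta]$, where $\zeta$ is a primitive $|N|_p$-th root of unity, and let $\gamma$ be the $W$-automorphism of $\cO$ with $\gamma(\zeta)=\zeta^n$. Suppose $\theta$ is the character of a lift of $X$ over $\cO$. Then $\theta^v:x\mapsto\theta(vxv^{-1})$ and $\gamma\circ\theta$ are again characters of lifts of $X$, so they agree on $p$-regular elements.

Every non-trivial subsection of $c$ is conjugate to some $(u,f_u)$ with $1\neq u\in Q$ and $(\langle u\rangle,f_u)\le(Q,f)$. The block $f_u$ is nilpotent, so it has a single irreducible Brauer character. It is fixed by $v$, by the uniqueness of subpairs. Hence the generalized decomposition numbers of $\theta^v$ and of $\gamma\circ\theta$ at $(u,f_u)$ both equal that of $\theta$ at $(u^n,f_u)$. Therefore $\theta^v=\gamma\circ\theta$, and the two lifts are isomorphic by Lemma \ref{lem:lift}(iv).

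We have shown that $v$ acts on the $W$-algebra homomorphisms $S\to\cO$ by composition with $\gamma$. These homomorphisms are the restrictions of the non-trivial characters of $Q$, so the automorphism of $S$ induced by $u\mapsto u^n$ acts on them in the same way. Since they separate the elements of $S$, the two automorphisms of $S$ coincide.
\end{proof}

\section{Klein four hyperfocal subgroups}
\label{s:klein}

In this section, $p=2$ and the group $Q$ of Remark \ref{rem:source} is a Klein four group. We write $\mathfrak{A}_4=Q\rtimes\mathbb{Z}/3$ for the alternating group of degree $4$.

\begin{thm}
\label{thm:hzzklein}
{\rm \cite[Thms. 1.1 and 1.2]{hzz1}}
If $\cO$ is the valuation ring of a sufficiently large finite extension of $F$, then there is a stable equivalence of Morita type between $\cO\otimes_W\Lambda$ and $\cO\mathfrak{A}_4$.
\end{thm}

\begin{rem}
\label{rem:a4}
Let $k_0,k_1,k_2$ be the simple $k\mathfrak{A}_4$-modules. By \cite{klein}, the indecomposable stable bricks for $\mathfrak{A}_4$ are the non-periodic modules $\Omega^n(k_j)$, whose universal deformation ring is $W$, and the six uniserial modules of dimension $2$, whose universal deformation ring is $k$. The latter form two $\Omega$-orbits of length $3$. There are no extensions between modules from different ones of these two orbits, since their rank varieties for $Q$ meet only in $0$.

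Let $X$ be an indecomposable stable brick for $\Lambda$. By Remark \ref{rem:invariance}, $R(\Lambda,X)$ is a quotient of $W$ which becomes $\cO$ or $\cO/2\cO$ after extending scalars. Thus $R(\Lambda,X)\cong k$ if $X$ is periodic, and $R(\Lambda,X)\cong W$ otherwise. In the second case $\dim_kX$ is odd, by Lemma \ref{lem:source}(iii).

Tate duality gives $\sHom_\Lambda(X,\Omega(X))\ne0$. Moreover, the structure of $\HH^*(Q,k)$ shows that $\Ext^n_{k\mathfrak{A}_4}(k_j,k_{j'})\ne0$ if $n\ge2$, and also if $n=1$ and $j\ne j'$. Consider a $P$-orbit of indecomposable stable bricks with no non-zero stable homomorphisms between different members. If its members are periodic, it follows that they lie in different $\Omega$-orbits. If not, they correspond to modules $\Omega^n(k_j)$ with a common $n$. In both cases, the $P$-orbit has length at most $2$.
\end{rem}

\begin{prop}
\label{prop:klein}
Let $V$ be a stable brick for $A$, let $X$ be a non-projective indecomposable $\Lambda$-summand of $V$, and let $H$ be the stabilizer of $X$ in $P$. Then $|P:H|\le2$.
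\begin{itemize}
\item[i.] If $X$ is periodic, then $R(A,V)\cong k[H^{\ab}]$.
\item[ii.] If $X$ is not periodic and $H=P$, then $R(A,V)\cong W[P^{\ab}]$.
\item[iii.] If $X$ is not periodic and $H\ne P$, then $R(A,V)$ is isomorphic to the ring $(\ref{eq:ring})$.
\end{itemize}
\end{prop}

\begin{proof}
The summand $X$ exists by Proposition \ref{prop:notproj} and Lemma \ref{lem:source}. The bound on $|P:H|$ follows from Proposition \ref{prop:clifford} and Remark \ref{rem:a4}. If $H=P$, the result follows from Proposition \ref{prop:reduction} and Lemma \ref{lem:fusion}(i). Assume from now on that $|P:H|=2$. Fix $g\in P\setminus H$, and write $\Ind=A\otimes_{A_H}-$.

\medskip\noindent
\textit{Step 1: The module $V$ is induced.}
Since $\cI$ is free, $(\ref{eq:higman})$ gives $\sEnd_{A_H}(V)=\cE/\cI=k\times k$. Lift the idempotent belonging to $X$ to an idempotent $\varepsilon\in\cE^H$, and put $Y=\varepsilon V$. Then $Y$ is a stable brick for $A_H$ which is stably isomorphic to $X$ over $\Lambda$, and $\sHom_{A_H}(Y,{}^gY)=0$. Hence $\Ind Y$ is a stable brick. The endomorphism $\Tr_H^P(\varepsilon)$ of $V$ factors through $\Ind Y$ and is stably the identity. So $V$ and $\Ind Y$ are stably isomorphic, and we may assume $V=\Ind Y$.

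Put $R=R(A,V)$ and $R'=R(A_H,Y)$, and let $U'$ be the universal lift of $Y$. By Lemma \ref{lem:fusion}(iii), some subgroup of $D$ maps isomorphically onto $H$. Proposition \ref{prop:reduction} therefore applies to $Y$. If $X$ is periodic, then $R'=k[H^{\ab}]$. Otherwise $R'=W[H^{\ab}]$, and $U'$ is the twist of a lift $\hat Y$ over $W$ by the tautological character.

Induction of lifts defines a morphism $R\to R'$. On tangent spaces it is the inclusion of the first summand in
\begin{equation}
\label{eq:tangent}
\Ext^1_{\bar A}(V,V)=\Ext^1_{\bar A_H}(Y,Y)\oplus\Ext^1_{\bar A_H}(Y,{}^gY),
\end{equation}
so it is surjective. Let $J$ be its kernel. A lift of $V$ is induced from a lift of $Y$ if and only if its classifying morphism annihilates $J$.

\medskip\noindent
\textit{Step 2: The obstruction to being induced.}
For an $R'$-module $M$ of finite length, define
$$\Xi(M)=\Ext^1_{R'\otimes A_H}(U',{}^gU'\otimes_{R'}M).$$
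All elements of $\Hom_\Lambda(Y,{}^gY)$ are projective, and this $kH$-module is a direct summand of $\cI$, hence free. By Lemma \ref{lem:lift}, $\Hom_\Lambda(U',{}^gU'\otimes_{R'}M)$ is filtered by copies of it. The inflation-restriction sequence then shows that restriction is an isomorphism
\begin{equation}
\label{eq:infres}
\Xi(M)\cong\Ext^1_{R'\otimes\Lambda}(U',{}^gU'\otimes_{R'}M)^H.
\end{equation}

Let $U$ be a lift of $V$ over $T\in\mathcal{C}$, and let $\fn$ be an ideal of $T$ of finite length with $\fn^2=0$. Suppose $U/\fn U=\Ind U_1$ for a lift $U_1$ of $Y$. Then $T/\fn$ is an $R'$-algebra, and $\fn U=(U_1\oplus{}^gU_1)\otimes\fn$ over $A_H$. The preimage of $U_1$ in $U$, taken modulo $U_1\otimes\fn$, is annihilated by $\fn$ and is an extension of $U_1$ by ${}^gU_1\otimes\fn$. It defines a class $\xi(U)\in\Xi(\fn)$, whose formation is compatible with dividing by ideals contained in $\fn$.

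If $\xi(U)=0$, then $U$ is induced. Indeed, the preimage in $U$ of the image of a splitting is an $A_H$-submodule which is an extension of $U_1$ by $U_1\otimes\fn$. It is thus a lift of $Y$ over $T$, and its induced module maps isomorphically onto $U$ by Nakayama's lemma.

If $X$ is periodic, then $\Xi(k)=0$ by $(\ref{eq:infres})$ and Remark \ref{rem:a4}. By induction on the length, every lift over an Artinian ring is induced. So $J=0$, which proves (i).

\medskip\noindent
\textit{Step 3: Computation of $\Xi$.}
From now on $X$ is not periodic. After composing the stable equivalence with a power of $\Omega$, we may assume that $X$ and ${}^gX$ correspond to two different simple $k\mathfrak{A}_4$-modules. Let $L_1$ and $L_2={}^gL_1$ be the unique lifts of $X$ and ${}^gX$ over $W$. For a non-trivial linear character $\omega$ of $\mathfrak{A}_4$, one has $\HH^1(\mathfrak{A}_4,\cO_\omega)=0$ and $\HH^2(\mathfrak{A}_4,\cO_\omega)\cong\cO/2\cO$. Since $\hat Y$ is the sum of $L_1$ and a projective $\Lambda$-module, this implies
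$$\Ext^1_\Lambda(\hat Y,{}^g\hat Y)=0\qquad\text{and}\qquad\Ext^2_\Lambda(\hat Y,{}^g\hat Y)\cong k.$$
The $2$-group $H$ necessarily acts trivially on the second group. By the universal coefficient theorem,
$$\Ext^1_{R'\otimes\Lambda}(U',{}^gU'\otimes_{R'}M)\cong\mathrm{Tor}_1^W(k,M)=\{m\in M\mid 2m=0\}.$$
Because of the twists in $U'$ and ${}^gU'$, an element $h\in H$ acts here as multiplication by $h^{-1}ghg^{-1}\in H^{\ab}$. Let $\fa$ be the ideal of $R'$ generated by $2$ and all $h-ghg^{-1}$. Then $(\ref{eq:infres})$ becomes a natural isomorphism
\begin{equation}
\label{eq:xi}
\Xi(M)\cong\{m\in M\mid\fa m=0\}.
\end{equation}

\medskip\noindent
\textit{Step 4: We have $J^2=0$.}
Let $T$ be an Artinian quotient of $\cO\otimes_WR$, and let $U$ be the corresponding lift of $V$. Up to projective summands, its restriction to $\Lambda$ corresponds to a $T\mathfrak{A}_4$-module $Tv_1\oplus Tv_2$, where $v_1$ and $v_2$ are eigenvectors of $\mathbb{Z}/3$ lifting the simple modules attached to $X$ and ${}^gX$. The augmentation ideal of $\cO Q$ is generated by two eigenvectors $x$ and $y$ of $\mathbb{Z}/3$, one for each non-trivial character. If we name them suitably, then
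$$xv_1=av_2,\qquad yv_2=bv_1,\qquad xv_2=yv_1=0$$
for some $a,b\in T$. Since $xy=yx$, we have $ab=0$.

The equation $a=0$ says that $Q$ fixes $v_1$. It therefore holds if and only if there is a $\Lambda$-homomorphism $T\otimes_WL_1\to U$ whose reduction to $k$ is not projective. The same is true for $b$ and $L_2$. Since $U$ is an $A$-module and $L_2={}^gL_1$, these two conditions are equivalent. Applying this to all quotients of $T$, we obtain $aT=bT$.

We claim that $U$ is induced if $a=0$. By induction on the length of $T$, we may assume $U/\fn U=\Ind U_1$ for a minimal ideal $\fn$ of square zero. Over $\Lambda$, the module $U_1$ is the reduction of $T\otimes_W\hat Y$. The space $\Hom_\Lambda(Y,V)$ is spanned by the projective homomorphisms and any one non-projective homomorphism. Since $a=0$, all its elements lift to maps $T\otimes_W\hat Y\to U$. By Lemma \ref{lem:lift}(ii), the inclusion $U_1\to U/\fn U$ also lifts to such a map. Hence $\xi(U)$ vanishes on restriction to $\Lambda$. By $(\ref{eq:infres})$ it is zero, and the claim follows.

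In general, the claim applied to $T/aT$ gives $JT\subseteq aT=bT$. Hence $J^2T\subseteq abT=0$. As $T$ was arbitrary, $J^2=0$.

\medskip\noindent
\textit{Step 5: Conclusion.}
Let $\fm$ be the maximal ideal of $R$. Apply Step 2 to the universal lift over $R/\fm^nJ$ and the ideal $\fn=J/\fm^nJ$. By $(\ref{eq:xi})$, the obstruction is an element $\nu\in\fn$ with $\fa\nu=0$. Modulo $\nu$ the lift is induced, so $\nu$ generates $\fn$. Since this holds for all $n$, the length of $J$ is at most the length of $R'/\fa$, which is finite.

The ring $(\ref{eq:ring})$ is $R''=R'\oplus(R'/\fa)t$ with $t^2=0$. By $(\ref{eq:xi})$ and Frobenius reciprocity, the element $1\in R'/\fa$ defines an extension of the $R'\otimes A$-module $\Ind U'$ by $\Ind U'\otimes_{R'}R'/\fa$. Such an extension is a lift of $V$ over $R''$, so we obtain a morphism $R\to R''$ compatible with the projections to $R'$. The tangent vector of $R''$ dual to $t$ maps to a non-zero element of $\Xi(k)$, which is the second summand in $(\ref{eq:tangent})$. Thus the map on tangent spaces is injective, and $R\to R''$ is surjective. It maps $J$ onto $(R'/\fa)t$, and by comparing lengths we see that it is an isomorphism.
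\end{proof}

\section{Universal deformation rings and defect groups}
\label{s:proofs}

We now prove the theorems stated in the introduction.

\medskip\noindent
\textit{Proof of Theorem \ref{thm:general}.}
Part (i) follows from Lemma \ref{lem:source} and Propositions \ref{prop:clifford} and \ref{prop:notproj}. The first statement of (ii) follows from Proposition \ref{prop:reduction} and Lemmas \ref{lem:fusion}(i) and \ref{lem:source}(i). For the second, regard $WG$ as a symmetric crossed product of $WN$ with $G/N$. The intersection of $N$ with a Sylow $p$-subgroup of $G$ is the hyperfocal subgroup of the fusion system of $G$ \cite{hyperfocal}, so Lemma \ref{lem:fusion}(i) and Proposition \ref{prop:reduction} apply again.

For (iii), put $R=R(G,V)$. As for any ring in $\mathcal{C}$, the ring $R[1/p]$ is a Noetherian Jacobson ring whose residue fields at maximal ideals are finite over $F$, and $R$ maps into their valuation rings. Suppose there are $n\ge2$ distinct $F$-algebra homomorphisms from $R[1/p]$ to an algebraic closure of $F$. They give pairwise non-isomorphic lifts of $V$ over the valuation ring $\cO$ of a finite extension of $F$. Let $\theta_1,\ldots,\theta_n$ be their characters. By Lemma \ref{lem:lift}(iv),
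$$\langle\theta_j,\theta_l\rangle=\dim_k\End_{kG}(V)-1+\delta_{jl}.$$
Hence the virtual characters $\theta_j-\theta_1$ with $j\ge2$ have norm $2$, degree $0$ and pairwise inner products $1$. Each is therefore a difference of two irreducible characters, and either all positive constituents or all negative constituents coincide. So there are a sign $\epsilon$, a virtual character $\psi$ and distinct irreducible characters $\chi_1,\ldots,\chi_n$ of $B$ with $\theta_j=\psi+\epsilon\chi_j$. In particular, the $\chi_j$ agree on the set $G_{p'}$ of $p$-regular elements.

Consider Brauer's contribution $m=|G|^{-1}\sum_{x\in G_{p'}}|\chi_1(x)|^2$. It is positive and equals $d\,C^{-1}d^{\,t}$, where $C$ is the Cartan matrix of $B$ and $d$ is the row of decomposition numbers of $\chi_1$. Since $|D|\,C^{-1}$ is integral, $m\ge1/|D|$. Thus
$$n=\Big\langle\sum_j\chi_j,\sum_j\chi_j\Big\rangle\ \ge\ n^2m\ \ge\ n^2/|D|,$$
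and $n\le|D|$. In particular, $R[1/p]$ is Artinian.

It remains to show that $R[1/p]$ is reduced. Let $R\to\cO$ be a morphism, corresponding to a lift $L$. Its lifts to $\cO[t]/(t^2)$ form the torsion-free $\cO$-module of $W$-derivations $R\to\cO$. By the universal property of $R$, this module is $\Ext^1_{\cO G}(L,L)$, which is annihilated by $|G|$. Hence it is zero. So all tangent spaces of $R[1/p]$ vanish, as required.
\hspace*{\fill}$\Box$

\medskip\noindent
\textit{Proof of Theorem \ref{thm:main}.}
If $Q=1$, then the block over $W$ is Morita equivalent to $WD$ by \cite{nilpotent}. The stable bricks for $D$ are endo-trivial by \cite{carlson}, so they have dimension prime to $p$. Theorem \ref{thm:general}(ii), applied to the group $D$, gives (i). Parts (ii) and (iii) follow from Propositions \ref{prop:cyclic} and \ref{prop:klein}.

It remains to see that these rings are subquotients of $WD$. The group ring of $P^{\ab}$ over a quotient of $W$ is a quotient of $WD$. For the other rings, use Lemma \ref{lem:fusion}(iii) to identify $P$ with a complement to $Q$ in $D$. If $Q$ is cyclic, then $P$ normalizes $(WQ)^E$, and $S_P[P^{\ab}]$ is a quotient of the subalgebra $\bigoplus_{u\in P}(WQ)^Eu$ of $WD$. If $Q$ is a Klein four group, choose an involution $z\in Q\cap Z(D)$. Then $W[H\times\langle z\rangle]$ maps onto the ring $(\ref{eq:ring})$ by $z\mapsto1+t$, and it also maps onto $k[H^{\ab}]$.
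\hspace*{\fill}$\Box$

\medskip\noindent
\textit{Proof of Theorem \ref{thm:sharp}.}
By Theorem \ref{thm:main}, we may assume that $Q$ is neither cyclic nor a Klein four group. We will choose an abelian $p'$-group $C\le\Aut(Q)$ with $[Q,C]=Q$. The group $G=Q\rtimes C$ then has a single block, whose defect group and hyperfocal subgroup are both $Q$. We will then define a $k[[t]]G$-module $U$, with a $k[[t]]$-basis of eigenvectors for distinct characters of $C$.

The group algebra over $k$ of a homocyclic $C$-stable quotient of $Q$ of exponent $q$ has the form $k[x_0,x_1,\ldots]/(x_0^q,x_1^q,\ldots)$, where the $x_j$ are eigenvectors for $C$. We describe $U$ by the action of the $x_j$; all actions which are not listed are zero. If $p=2$, then Lemma \ref{lem:fusion}(ii) and \cite[Thm. 5.2.2]{gorenstein} show that $Q$ is a product of homocyclic groups of rank at least $2$. So one of the following cases applies.

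\begin{itemize}
\item[a.] Suppose $p$ is odd, or $Q$ is a product of at least two Klein four groups. Let $C$ be generated by inversion in the first case, and by a fixed point free automorphism of order $3$ in the second. For the quotient $Q/\Phi(Q)$, we may take $x_0$ and $x_1$ to have the same character. Let $U$ have basis $v_0,v_1$ with $x_0v_0=v_1$ and $x_1v_0=tv_1$.
\end{itemize}
In the remaining cases $p=2$. We let $C$ be a product of cyclic groups, one for each homocyclic factor of $Q$, the group for a factor of rank $r$ acting on it by a lift of a Singer cycle of order $2^r-1$.
\begin{itemize}
\item[b.] Suppose some factor has rank $2$ and exponent at least $4$. For this factor, $x_0$ and $x_1$ have characters $\omega$ and $\omega^2$, with $\omega$ of order $3$. Let $U$ have basis $v_0,v_1,v_2$ with $x_0v_0=v_1$, $x_0v_1=v_2$ and $x_1v_0=tv_2$.
\item[c.] Suppose some factor has rank $r\ge3$. For this factor, $x_j$ has character $\omega^{2^j}$, with $\omega$ of order $2^r-1\ge7$. Let $U$ have basis $v_0,v_1,v_2,v_{01},v_{02},v_{12}$, with characters $\omega,\omega^2,\omega^4,\omega^3,\omega^5,\omega^6$. For distinct $j,l\in\{0,1,2\}$ put $x_jv_l=v_{jl}=v_{lj}$, except that $x_0v_1=(1+t)v_{01}$.
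\end{itemize}

Let $V=U/tU$. Every endomorphism of $V$ is diagonal in the given basis, and the non-zero actions connect all basis vectors. Hence $\End_{kG}(V)=k$. Since $V$ is not simple, it is not projective, so it is a stable brick. Rescaling the basis of $U/t^2U$ does not change the ratio of the actions of $x_1$ and $x_0$ in (a), the ratio of the actions of $x_1$ and $x_0^2$ in (b), or the alternating product of the six coefficients around the hexagon in (c). Therefore $U/t^2U$ is a non-trivial deformation, and the morphism $R(G,V)\to k[[t]]$ defined by $U$ is surjective. So $R(G,V)$ is not a finitely generated $W$-module, and it is not a subquotient of $WQ$.
\hspace*{\fill}$\Box$

\end{document}
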